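\documentclass{amsart}
\usepackage[all,cmtip]{xy}
\usepackage{mathtools, amsthm, amssymb}
\usepackage{enumitem}
\usepackage[margin=2.9cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{A homotopy decomposition of the fibre of the squaring map on $\Omega^2S^{17}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Cohen and Selick that the fibre $\Omega^2S^{17}\{2\}$ of the squaring map is $2$-locally homotopy equivalent to $BW_4\times W_8$, where $W_n$ is the fibre of the double suspension and $BW_n$ is Gray's classifying space. This deloops a theorem of Amelotte and settles the last case of the decomposition problem for the spaces $\Omega^2S^{2n+1}\{2\}$. The proof rests on two new maps: an extension $\Omega S^{17}\to S^9$ of the suspended Hopf map, and a James--Hopf invariant $\Omega S^9\{2\}\to\Omega^2S^{17}\{2\}$. As an application we construct a mod-$2$ Anick fibration $S^7\to T\to\Omega S^9$ with $\Omega T\simeq BW_2$, so that $W_2$ is a double loop space.
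\end{abstract}

\maketitle

\section{Introduction}

Write $\Omega^kS^{2n+1}\{p\}$ for the homotopy fibre of the $p^{th}$ power map on $\Omega^kS^{2n+1}$, and $W_n$ for that of the double suspension $E^2:S^{2n-1}\to\Omega^2S^{2n+1}$. Gray \cite{G} showed that $W_n$ has a classifying space $BW_n$. In a few exceptional dimensions the first of these spaces is a product of the others. The earliest example is the $p$-local equivalence $\Omega^2S^{2p+1}\{p\}\simeq\Omega^2S^3\langle3\rangle\times W_p\simeq BW_1\times W_p$, due to Selick \cite{S} for odd $p$ and to Cohen \cite{C} for $p=2$. At odd primes, the existence of such decompositions of $\Omega S^{2n+1}\{p\}$ is now known to be equivalent to the strong Kervaire invariant problem \cite{Am2}.

At the prime $2$, Campbell, Cohen, Peterson and Selick \cite{CCPS} proved that for $n>1$ the space $\Omega^2S^{2n+1}\{2\}$ is indecomposable unless $n=2,4$ or $8$. Cohen's theorem covers $n=2$. Cohen and Selick \cite{CS} dealt with $n=4$ by showing that $\Omega^2S^9\{2\}\simeq BW_2\times W_4$. For $n=8$ they conjectured that $\Omega^2S^{17}\{2\}\simeq BW_4\times W_8$, and they proved that $W_4$ is a retract of $\Omega^3S^{17}\{2\}$. The best result to date is Amelotte's equivalence $\Omega^3S^{17}\{2\}\simeq W_4\times\Omega W_8$ \cite{Am}, which leaves open whether $\Omega^2S^{17}\{2\}$ decomposes at all. We prove the full conjecture.

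\begin{theorem}\label{main}
Localized at $2$, the space $\Omega^2S^{17}\{2\}$ is homotopy equivalent to $BW_4\times W_8$.
\end{theorem}

In particular $BW_4$ is a retract of a loop space, and hence an $H$-space. Together with the results above, the theorem gives a complete list.

\begin{corollary}
For $n>1$, the space $\Omega^2S^{2n+1}\{2\}$ has a nontrivial product decomposition if and only if $n=2,4$ or $8$.
\end{corollary}

The splitting in \cite{Am} comes from a composite $\Omega^3S^{17}\{2\}\to\Omega^2S^9\{2\}\to W_4$, and both maps require the extra loop. We replace them in turn. Cohen and Selick \cite{CS} constructed a map $\Omega^2S^{17}\to\Omega S^9$ which on the bottom cell is adjoint to the suspended Hopf map $\sigma_9\in\pi_{16}(S^9)$. Our first step shows that a map with this property can be chosen to be a loop map.

\begin{theorem}\label{extension}
There is a $2$-local map $h:\Omega S^{17}\to S^9$ whose restriction to $S^{16}$ is $\sigma_9$.
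\end{theorem}

The second step concerns the James--Hopf invariant $H:\Omega S^9\to\Omega S^{17}$. It is classical that $\Omega H$ has order $2$ and so lifts to $\Omega^2S^{17}\{2\}$. We show that some lift extends over $\Omega S^9\{2\}$.

\begin{theorem}\label{Hopf}
There is a map $\overline S:\Omega S^9\{2\}\to\Omega^2S^{17}\{2\}$ for which the composite
\[
\Omega^2S^9\longrightarrow\Omega S^9\{2\}\xrightarrow{\ \overline S\ }\Omega^2S^{17}\{2\}\longrightarrow\Omega^2S^{17}
\]
is $2$-locally homotopic to $\Omega H$.
\end{theorem}

These theorems give a self-map of $\Omega^2S^{17}\{2\}$ which factors through $\Omega S^9\{2\}$. In Section 2 we identify its mapping telescope with $BW_4$ and deduce Theorem \ref{main}. Theorems \ref{extension} and \ref{Hopf} are proved in Sections 3 and 4. Each involves infinitely many obstructions in unstable homotopy groups of spheres. We make the obstructions natural in a complex vector space, in the sense of Weiss calculus, and show that this forces all but one or two of them to vanish. Those that remain are computed by hand.

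Section 5 contains an application. Anick's fibration $S^{2n-1}\to T^{2n+1}(p^r)\to\Omega S^{2n+1}$ exists at all odd primes \cite{GT}, and it is conjectured that $BW_n\simeq\Omega T^{2np+1}(p)$; see \cite{Am2} for the known cases. For $p=2$, Theriault \cite{Th} constructed the fibration when $r\ge3$, and noted that it cannot exist in general when $r=1$. We obtain it for $S^9$ and $r=1$, along with the corresponding case of the conjecture.

\begin{theorem}\label{Anick}
There is a $2$-local homotopy fibration sequence $\Omega^2S^9\xrightarrow{\varphi}S^7\to T\to\Omega S^9$ such that $E^2\circ\varphi$ is homotopic to the squaring map and $\Omega T\simeq BW_2$. In particular, $W_2\simeq\Omega^2T$.
\end{theorem}

\section{The decomposition of $\Omega^2S^{17}\{2\}$}

From now on all spaces are localized at $2$, and homology and cohomology have mod-$2$ coefficients. We write $P^n(2^r)=S^{n-1}\cup_{2^r}e^n$ and abbreviate
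\[
X=\Omega^2S^{17}\{2\},\qquad Y=\Omega S^9\{2\}.
\]
Each of $X$, $Y$ and $\Omega Y$ is the total space of a homotopy fibration
\[
\Omega^{k+1}S^{2n+1}\xrightarrow{\ \partial\ }\Omega^kS^{2n+1}\{2\}\xrightarrow{\ \pi\ }\Omega^kS^{2n+1}.
\]
The composite $\Omega^{k+1}S^{2n+1}\to QS^{2n-k}\to QP^{2n-k+1}(2)$ factors through $\partial$ and is injective in homology \cite{CLM}. Hence $\partial_*$ is injective, and the Leray--Hirsch theorem applies to $\pi$.

By work of Gray \cite{G} and Richter \cite{R2} there are homotopy fibration sequences
\[
S^{2n-1}\xrightarrow{E^2}\Omega^2S^{2n+1}\xrightarrow{\ \nu\ }BW_n,\qquad
\Omega S^{4n-1}\xrightarrow{\ \epsilon\ }BW_n\xrightarrow{\ j\ }\Omega^2S^{4n+1}\xrightarrow{\phi_n}S^{4n-1}
\]
with $j\circ\nu\simeq\Omega H$ and $E^2\circ\phi_n\simeq2$. Comparing the fibres of $\phi_n$, $E^2\circ\phi_n$ and $E^2$ gives the following.

\begin{lemma}[{\cite[Lemma 2.2]{Am}}]\label{fibration}
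There is a homotopy fibration
\[
BW_n\xrightarrow{\ \tau_n\ }\Omega^2S^{4n+1}\{2\}\xrightarrow{\ p_n\ }W_{2n}.
\]
Here $\pi\circ\tau_n\simeq j$ and $\tau_n\circ\epsilon\simeq\partial\circ\Omega E^2$, and $p_n\circ\partial:\Omega^3S^{4n+1}\to W_{2n}$ is the connecting map of the double suspension fibration.
\end{lemma}

We will split this fibration for $n=4$. Recall from \cite{CLM} that $H_*(\Omega^2S^9)$ is a polynomial algebra on primitive classes $x_k$ of degree $2^{k+3}-1$, $k\ge0$, with $Sq^1_*x_{k+1}=x_k^2$. Its nonzero primitives are the classes $x_k^{2^i}$. They lie in distinct degrees and satisfy
\begin{equation}\label{Steenrod}
Sq^{2^i}_*\big(x_{k+1}^{2^i}\big)=x_k^{2^{i+1}}.
\end{equation}
Let $u$ generate $H^7(\Omega^2S^9)$, so that $u^2=0$. Applying the Leray--Hirsch theorem to $\nu$ shows that
\begin{equation}\label{quotient}
\nu^*:H^*(BW_4)\longrightarrow H^*(\Omega^2S^9)/(u)
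\end{equation}
is an isomorphism. Dually, $\nu_*$ maps the subcoalgebra $C\subset H_*(\Omega^2S^9)$ annihilating the ideal $(u)$ isomorphically onto $H_*(BW_4)$. So the nonzero primitives of $H_*(BW_4)$ are the classes $\nu_*(x_k^{2^i})$ with $(i,k)\ne(0,0)$. Put $b_i=\nu_*(x_0^{2^{i+1}})$ for $i\ge0$.

The next two lemmas use a method familiar from atomicity arguments, as in \cite{CCPS}.

\begin{lemma}\label{injective}
A map $f:BW_4\to Z$ with $f_*(b_i)\ne0$ for all $i\ge0$ is injective in homology.
\end{lemma}

\begin{proof}
A nonzero element of least degree in the kernel of $f_*$ would be primitive. By \eqref{Steenrod}, a composite of dual Steenrod operations would carry it to some $b_i$.
\end{proof}

\begin{lemma}\label{primitives}
Let $y$ generate $H_{14}(\Omega^3S^{17})$.
\begin{enumerate}[label=(\alph*)]
\item $(\tau_4)_*(b_i)=\partial_*(y^{2^i})\neq0$ for all $i\ge0$.
\item If $S:\Omega^2S^9\to X$ is any lift of $\Omega H$, then $S_*$ and $(\tau_4\circ\nu)_*$ agree on primitives.
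\end{enumerate}
\end{lemma}

\begin{proof}
The class $y^{2^i}$ is nonzero and is the image of a primitive of $H_*(\Omega S^{15})$. Since $\tau_4\circ\epsilon\simeq\partial\circ\Omega E^2$, the nonzero class $\partial_*(y^{2^i})$ is the image of a primitive of $H_*(BW_4)$. That primitive can only be $b_i$, which proves (a).

For (b), both maps kill $x_0$, so by \eqref{Steenrod} it is enough to consider $x_k$ with $k\ge1$. The Serre spectral sequence of $\Omega S^8\to\Omega^2S^9\to\Omega^2S^{17}$ collapses by a dimension count. Thus $(\Omega H)_*$ is a surjective algebra map, and it sends $x_k$ to the unique nonzero primitive of its degree. (This holds whichever ordering is used to define $H$.) Therefore
\[
z=S_*(x_k)-(\tau_4\circ\nu)_*(x_k)
\]
is a primitive with $\pi_*(z)=0$. It annihilates the ideal generated by $\pi^*\widetilde H^*(\Omega^2S^{17})$, which is the kernel of $\partial^*$. Hence $z=\partial_*(z')$ for some $z'$, and $z'$ is primitive because $\partial_*$ is injective.

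Now $H_*(\Omega^3S^{17})$ is polynomial on the classes $Q_1^aQ_2^by$ with $a,b\ge0$, of degrees $2^a(2^{b+4}-1)-1$. None of these degrees equals $2^{k+3}-1$. A nonzero primitive of odd degree is indecomposable, so $z'=0$.
\end{proof}

Granting Theorems \ref{extension} and \ref{Hopf}, we can now prove Theorem \ref{main} in the following form.

\begin{theorem}\label{splitting}
The map $\tau_4$ has a left homotopy inverse $\rho$, and $(\rho,p_4):\Omega^2S^{17}\{2\}\to BW_4\times W_8$ is a homotopy equivalence.
\end{theorem}

\begin{proof}
The loop map $\Omega h$ commutes with squaring, so it induces a map of homotopy fibrations
\[
\xymatrix{
\Omega^3S^{17}\ar[r]^-\partial\ar[d]^{\Omega^2h}&X\ar[r]^-\pi\ar[d]^{\hat h}&\Omega^2S^{17}\ar[d]^{\Omega h}\\
\Omega^2S^9\ar[r]^-\partial&Y\ar[r]^-\pi&\Omega S^9.
}
\]
Let $e=\overline S\circ\hat h:X\to X$, and let $Z$ be the mapping telescope of $e$.

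We first bound $H_*(Z)$ from above. The algebra $H_*(\Omega^2S^{17})$ is generated in odd degrees, while $H_*(\Omega S^9)$ is concentrated in even degrees. So $\Omega h$ is zero in reduced homology, and $\hat h^*$ kills $\pi^*\widetilde H^*(\Omega S^9)$. It also kills $H^7(Y)$, as $X$ is $13$-connected. Thus $\hat h^*$ factors through the quotient $H^*(\Omega^2S^9)/(u)$ of $H^*(Y)$. By \eqref{quotient}, in every degree $d$ we have
\begin{equation}\label{bound}
\dim H_d(Z)\le\dim e_*H_d(X)\le\dim H_d(BW_4).
\end{equation}

Next, $\sigma_9$ is the suspension of a class of Hopf invariant one, so $(\Omega^2h)_*(y)=x_0^2$. Applying Lemma \ref{primitives} to the lift $\overline S\circ\partial$ of $\Omega H$ gives
\begin{equation}\label{fixed}
e_*(\tau_4)_*(b_i)=\overline S_*\hat h_*\partial_*(y^{2^i})=(\overline S\circ\partial)_*(x_0^{2^{i+1}})=(\tau_4)_*(b_i).
\end{equation}
These nonzero classes therefore survive to $H_*(Z)$. By Lemma \ref{injective} the composite $BW_4\xrightarrow{\tau_4}X\to Z$ is injective in homology, and by \eqref{bound} it is a homology isomorphism. Both spaces are simply connected and their reduced integral homology groups are finite $2$-groups, so this composite is a homotopy equivalence. Composing $X\to Z$ with its inverse defines $\rho$. Finally, $(\rho,p_4)$ is an isomorphism on homotopy groups by Lemma \ref{fibration}.
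\end{proof}

\section{Natural maps between spheres and an extension of $\sigma_9$}

Consider continuous functors from finite-dimensional complex inner product spaces and isometric embeddings to based spaces. By a \emph{natural map} we mean a morphism in the homotopy category of such functors, formed with respect to objectwise weak equivalences. We write $[F,G]$ for the set of natural maps. \emph{Evaluation} will always mean evaluation at the zero vector space.

Let $S^{aV}$ be the functor sending $V$ to the one-point compactification of $\C^a\otimes V$, and let $S^{aV+c}$ be its smash product with the $2$-local sphere $S^c$. For $a,k\ge1$ and $t,c\ge2$ set
\[
\Pi^k_t(a,c)=[S^{kV+t},S^{aV+c}].
\]
We need two facts about the derivatives $F^{(k)}$ of a functor $F$. They are due to Weiss \cite{W} in the real case; for the complex case see \cite[Section 4]{Ta}.
\begin{enumerate}[label=(U\arabic*)]
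\item We have $F^{(0)}=F$, and there are homotopy fibrations, natural in $F$,
\[
F^{(k+1)}(U)\longrightarrow F^{(k)}(U)\longrightarrow\Omega^{2k}F^{(k)}(U\oplus\C).
\]
The space $F^{(k)}(0)$ is the derived space of maps $S^{kV}\to F$, and the resulting map $F^{(k)}(0)\to F(0)$ is evaluation.
\item If $F(V)=\Omega^\infty\big((S^{aV}\wedge\Theta)_{hU(a)}\big)$ for a spectrum $\Theta$ with $U(a)$-action, then $F^{(k)}$ is objectwise weakly contractible for $k>a$.
\end{enumerate}

Let $J(Z)\simeq\Omega\Sigma Z$ be the James construction, with filtration $J_k(Z)$. We define $H:J(Z)\to J(Z\wedge Z)$ by $H(z_1\cdots z_n)=\prod_i\prod_{j>i}z_i\wedge z_j$. The sequence $Z\to J(Z)\to J(Z\wedge Z)$ is natural in $Z$, has constant composite, and is a homotopy fibration when $Z$ is a $2$-local sphere. So there are exact sequences
\begin{equation}\label{EHP}
\Pi^k_{t+2}(a,c+1)\xrightarrow{H}\Pi^k_{t+2}(2a,2c+1)\xrightarrow{P}\Pi^k_t(a,c)\xrightarrow{E}\Pi^k_{t+1}(a,c+1)
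\end{equation}
which evaluate to the usual $EHP$ sequences. Part (c) of the next lemma is an elementary counterpart of the connectivity of the Goodwillie layers of spheres found by Arone and Mahowald \cite{AM}.

\begin{lemma}\label{vanishing}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $k\le a$ and $t\le c$, then evaluation $\Pi^k_t(a,c)\to\pi_t(S^c)$ is an isomorphism.
\item If $k>a$, then each element of $\Pi^k_t(a,c)$ is killed by an iterate of $E$.
\item Let $i\ge0$ be least such that $2^ia\ge k$. Then $\Pi^k_t(a,c)=0$ for $t<2^i(c+1)-2i-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $F=S^{aV+c}$ and $d(U)=2a\dim_\C U+c$. We show by induction on $k\le a$ that $\pi_sF^{(k)}(U)\to\pi_sF(U)$ is bijective for all $U$ and $1\le s\le d(U)$. Suppose this holds for some $k<a$. Then $\pi_s\Omega^{2k}F^{(k)}(U\oplus\C)=0$ for $1\le s\le d(U)+1$, since $d(U)+1+2k<d(U\oplus\C)$. The statement for $k+1$ now follows from (U1).

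(b) By (U1) and induction on $k$, the groups $\pi_sF^{(k)}(U)$ for $s\ge2$ commute with sequential homotopy colimits in $F$. The homotopy colimit over $r$ of $\Omega^rS^{aV+c+r}$ is $QS^{aV+c}$. This has the form in (U2), with $\Theta=\Sigma^\infty U(a)_+\wedge S^c$.

(c) The case $i=0$ follows from (a). Let $i>0$ and $r\ge0$. By \eqref{EHP}, the kernel of $E$ on $\Pi^k_{t+r}(a,c+r)$ is a quotient of $\Pi^k_{t+r+2}(2a,2c+2r+1)$. By induction on $i$, this last group vanishes when
\[
t<2^i(c+1)-2i-1+(2^i-1)r.
\]
So in the stated range every iterate of $E$ is injective, and (b) completes the proof.
\end{proof}

Write $w_n=[\iota_n,\iota_n]\in\pi_{2n-1}(S^n)$ for the Whitehead square.

\begin{proposition}\label{natural}
Let $A=S^{V+m}$ with $m=8$ or $16$, and let $c=2m+1$.
\begin{enumerate}[label=(\alph*)]
\item If $k\ne2,4$, then $[\Sigma A^{\wedge k},\Sigma A^{\wedge2}]=0$ and $[\Sigma^2A^{\wedge k},\Sigma A^{\wedge2}]=0$.
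\item Evaluation maps $[\Sigma A^{\wedge2},\Sigma A^{\wedge2}]$ bijectively to $\pi_c(S^c)$, and $[\Sigma A^{\wedge4},\Sigma A^{\wedge2}]$ bijectively to $\{0,w_c\}$.
\item Evaluation maps $[\Sigma^2A^{\wedge4},\Sigma A^{\wedge2}]$ into $\{0,w_c\eta\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The groups in question are $\Pi^k_t(2,c)$ with $t=km+1$ or $km+2$. By Lemma \ref{vanishing}(c) they vanish when
\[
t<2^{i+1}m+2^{i+1}-2i-1,
\]
where $i\ge0$ is least with $2^{i+1}\ge k$. The right side is $2m+1$ for $k=1$ and $4m+1$ for $k=3$. For $k\ge5$ we have $i\ge2$, so it is at least $km+3$. This proves (a). The first part of (b) is Lemma \ref{vanishing}(a).

Let $k=4$. By \eqref{EHP} and Lemma \ref{vanishing}(a), $E$ is injective on $\Pi^4_{2c-1+r}(2,c+r)$ for $r\ge1$. By Lemma \ref{vanishing}(b), the map
\[
P:\Z_{(2)}\cong\Pi^4_{2c+1}(4,2c+1)\longrightarrow\Pi^4_{2c-1}(2,c)
\]
is therefore onto. The image of the generator evaluates to $w_c\ne0$. The analogous class $P(\iota)\in\Pi^4_{2c+1}(2,c+1)$ evaluates to $\pm w_{c+1}$, so by Lemma \ref{vanishing}(a) its Hopf invariant is $\pm2$. Hence $\Pi^4_{2c-1}(2,c)$ has order $2$, which proves (b).

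Let $\beta\in\pi_{2c}(S^c)$ be the evaluation of a class as in (c). It is stably trivial by Lemma \ref{vanishing}(b), so $E^2\beta=0$. Thus $E\beta$ is a multiple of $w_{c+1}$. Since $\beta$ has finite order and $w_{c+1}$ does not, $E\beta=0$. So $\beta$ lies in $P\pi_{2c+2}(S^{2c+1})=\{0,w_c\eta\}$.
\end{proof}

The James--Hopf maps give a natural equivalence $\Sigma J(A)\simeq\bigvee_{k\ge1}\Sigma A^{\wedge k}$, which restricts to a splitting of each $\Sigma J_n(A)$. A natural map $\Sigma^iJ(A)\to J(A^{\wedge2})$ is thus determined by the \emph{components} $\Sigma^{i+1}A^{\wedge k}\to\Sigma A^{\wedge2}$ of its adjoint. The same is true after evaluation. For $i=0,1$, Proposition \ref{natural} says that only the components with $k=2,4$ can be nonzero.

To prove Theorem \ref{extension} we use three known facts about homotopy groups of spheres, stated in Toda's notation.
\begin{enumerate}[label=(\roman*)]
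\item $w_9=\sigma_9\eta_{16}+\eta_9\sigma_{10}$ and $\eta_9\sigma_{10}^2=0$ \cite[(7.1), Lemmas 6.4 and 10.7]{To}. Consequently $[\sigma_9,\sigma_9]=\pm w_9\circ\sigma_{17}^2=0$.
\item Stabilization $\pi_{32}(S^9)\to\pi_{23}^S$ is onto. Indeed, $\pi_{23}^S$ is generated by the stable classes of $\bar\rho_9$, $\nu_9\bar\kappa_{12}$ and $\phi_9$ \cite[Theorem 1.1]{MMO}.
\item $\sigma^4=0$ in $\pi_{28}^S$. Indeed, $\sigma^3$ is divisible by the generator of $\pi_3^S$ \cite[II, Proposition 2.1]{O}, and that generator annihilates $\sigma$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{extension}]
Let $A=S^{V+16}$ and $B=J_2(A)$. Write $K=B(0)=S^{16}\cup_{w_{16}}e^{32}$. The James splitting gives natural retractions $r_1:\Sigma B\to\Sigma A$ and $\Sigma J(A)\to\Sigma B$. Let $s:J(A)\to J(B)$ be adjoint to the second of these, and let $r$ be the natural map
\[
\Sigma B\wedge B\cong B\wedge\Sigma B\xrightarrow{1\wedge r_1}B\wedge\Sigma A\cong\Sigma B\wedge A\xrightarrow{r_1\wedge1}\Sigma A\wedge A.
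\]
We use the same letters for the evaluations of these maps.

By (i), $\sigma_9$ extends to a map $f:K\to S^9$. Under the splitting $\Sigma K\simeq S^{17}\vee S^{33}$ we have $\Sigma f=(\sigma_{10},\psi)$ for some $\psi\in\pi_{33}(S^{10})$. Altering $f$ on the top cell by $\beta\in\pi_{32}(S^9)$ alters $\psi$ by $\pm E\beta$. By (ii) we may therefore assume that $\psi$ is stably trivial. As $\pi_{49}(S^{26})$ is stable, we then have $E^{16}\psi=0$, and so
\begin{equation}\label{f}
\Sigma^{17}f\simeq\Sigma^{16}(\sigma_{10}\circ r_1).
\end{equation}

We claim that
\begin{equation}\label{smash}
\Sigma(f\wedge f)\simeq\theta\circ r,\qquad\text{where }\theta=\Sigma(\sigma_9\wedge\sigma_9)=\pm\sigma_{19}^2.
\end{equation}
Regard the left side as the map $f\wedge\Sigma f$ on $K\wedge\Sigma K\simeq(K\wedge S^{17})\vee(K\wedge S^{33})$. On the first summand it is $(1\wedge\sigma_{10})\circ(f\wedge1_{S^{17}})$, which agrees with $\theta\circ r$ by \eqref{f}. On the second summand it is $(1\wedge\psi)\circ(f\wedge1_{S^{33}})$. By \eqref{f} this factors through $\sigma_9\wedge\psi=(\sigma_9\wedge1)\circ(1_{S^{16}}\wedge\psi)$, which is nullhomotopic. Since $r$ is also trivial on the second summand, \eqref{smash} follows.

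Now consider the natural map
\[
\Gamma:J(A)\xrightarrow{\ s\ }J(B)\xrightarrow{\ H\ }J(B\wedge B)\xrightarrow{\ \Omega r\ }J(A\wedge A).
\]
The restriction of $s$ to $J_2(A)=B$ is the inclusion $B\to J(B)$, so $\Gamma$ is trivial on $J_2(A)$. By Proposition \ref{natural}, the only possible nonzero component of its evaluation $\Gamma(0)$ is $w_{33}$. We have
\[
\theta\circ w_{33}=[\theta,\theta]=\pm w_{19}\circ\sigma_{37}^4=0
\]
by (iii), because $\pi_{65}(S^{37})$ is stable. Hence $\Omega\theta\circ\Gamma(0)$ is nullhomotopic. By \eqref{smash} and the naturality of $H$,
\[
H\circ J(f)\circ s=J(f\wedge f)\circ H\circ s\simeq\Omega\theta\circ\Gamma(0)\simeq *.
\]
It follows that $J(f)\circ s:J(S^{16})\to J(S^9)$ lifts to a map $h:J(S^{16})\to S^9$. The restriction of $h$ to $S^{16}$ suspends to $\sigma_{10}$. Since $\pi_{16}(S^9)$ is stable, this restriction is $\sigma_9$.
\end{proof}

\section{A James--Hopf invariant on $\Omega S^9\{2\}$}

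In this section we prove Theorem \ref{Hopf}. We first extend $\Omega H$ to a map $\xi:Y\to\Omega^2S^{17}$ and find a formula for $2\xi$. We then use the cohomology of $Y$ to show that $2\xi=0$.

Let $A=S^{V+8}$, and define $\mu:J(A)\times J(A)\to J(A^{\wedge2})$ by
\[
\mu(z_1\cdots z_m,\ z'_1\cdots z'_n)=\prod_i\prod_jz_i\wedge z'_j.
\]
The identities $\mu(g,1)=\mu(1,g)=1$ and $\mu(g^2,g')=\mu(g,g')^2$ hold strictly. In the next lemma, maps out of $J(A)$ are denoted by their values on a word $g$. A factorization of $2H$ through the reduced diagonal, as in its first identity, is due to Richter \cite{R1}, and was used by Theriault \cite{Th} to construct lifts of $\Omega H$. The calculation follows Cohen's combinatorial method \cite{C2}.

\begin{lemma}\label{words}
In $[J(A),J(A^{\wedge2})]$ we have $\mu(g,g)=H(g)^2$ and $H(g^2)=\mu(g,g^2)=H(g)^4$.
\end{lemma}

\begin{proof}
By Proposition \ref{natural}, a natural map $J(A)\to J(A^{\wedge2})$ is determined by the restriction of its evaluation to $J_4(S^8)$. The quotient map $(S^8)^4\to J_4(S^8)$ has a right homotopy inverse after suspension. So it suffices to check the identities in the group $[(S^8)^4,J(S^{16})]$.

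Let $z_{ij}$ be the class of $(z_1,\dots,z_4)\mapsto z_i\wedge z_j$. Then $z_{ii}=1$ since the reduced diagonal of $S^8$ is trivial, and $z_{ij}=z_{ji}$ since $8$ is even. The commutator of $z_{ij}$ and $z_{kl}$ is the map $z_i\wedge z_j\wedge z_k\wedge z_l$ to $S^{32}$ followed by the adjoint of $w_{17}$. It is trivial if an index is repeated. Otherwise it is a class $\omega$ independent of the order of the indices. We have $\omega^2=1$, and $\omega$ commutes with every $z_{ij}$, again because an index is repeated.

So the only pairs of letters which fail to commute are $(a,b)=(z_{12},z_{34})$, $(z_{13},z_{24})$ and $(z_{14},z_{23})$. A word containing each of the six letters $n$ times is therefore equal to $z_{12}^nz_{13}^nz_{14}^nz_{23}^nz_{24}^nz_{34}^n\,\omega^I$. Here $I$ counts, over the three pairs, the number of times an occurrence of $b$ precedes an occurrence of $a$. The relevant subwords are as follows.
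\[
\begin{array}{c|c|ccc|c}
&n&(z_{12},z_{34})&(z_{13},z_{24})&(z_{14},z_{23})&I\\ \hline
\mu(g,g)&2&a^2b^2&abab&ab^2a&0+1+2\\
H(g)^2&2&abab&abab&abab&1+1+1\\ \hline
H(g^2)&4&a^3b^3ab&a^2b^2abab&a^2b^3a^2b&3+5+6\\
\mu(g,g^2)&4&a^4b^4&a^2b^2a^2b^2&a^2b^4a^2&0+4+8\\
H(g)^4&4&(ab)^4&(ab)^4&(ab)^4&6+6+6
\end{array}
\]
The parity of $I$ is constant in each block, as required.
\end{proof}

Write $J=J(S^8)$ and $L=J(S^{16})$. We model $Y$ as the space of pairs $(g,\ell)$, where $g\in J$ and $\ell$ is a path in $J$ from $1$ to $g^2$. Then $\pi(g,\ell)=g$.

\begin{proposition}\label{xi}
There are maps $\xi:Y\to\Omega L$ and $\gamma:J\to\Omega L$ with $\xi\circ\partial\simeq\Omega H$ and $2\xi\simeq\gamma\circ\pi$. The components $\gamma_k\in\pi_{8k+2}(S^{17})$ of $\gamma$ vanish for $k\ne2,4$, while $\gamma_2\in\{0,\eta\}$ and $\gamma_4\in\{0,w_{17}\eta\}$.
\end{proposition}

\begin{proof}
We write $*$ for concatenation of paths and a bar for reversal. Squares of paths are taken pointwise. In a grouplike topological monoid, a loop based at any point $b$ is homotopic to the right translate by $b$ of a unique element of $\pi_1$ at the identity, which we call its \emph{class}. The class is respected by homomorphisms and is unchanged when the loop is conjugated by a path.

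Let $\mathcal M$ be the space of natural transformations from a functorial cofibrant replacement of $J(A)$ to $J(A^{\wedge2})$. This is a grouplike monoid under pointwise multiplication, and $g\mapsto g^2$ acts on it by precomposition. By Lemma \ref{words} we can choose paths in $\mathcal M$
\[
\kappa(g)\text{ from }\mu(g,g)\text{ to }H(g)^2,\qquad\lambda(g)\text{ from }H(g^2)\text{ to }\mu(g,g^2).
\]
Since $\mu(g,g^2)^2=\mu(g^2,g^2)$, the path $\kappa(g^2)*\lambda(g)^2$ is a loop. Its class lies in $\pi_1\mathcal M=[\Sigma J(A),J(A^{\wedge2})]$, and we let $\gamma$ be the evaluation of this class. Proposition \ref{natural} gives the assertions about the $\gamma_k$.

The cofibrant replacement is a weak equivalence at $V=0$ and commutes with $g\mapsto g^2$. So $\kappa$ and $\lambda$ determine paths in $\mathrm{Map}_*(J,L)$ up to homotopy relative to their endpoints. Keeping the same names for these paths, $\gamma$ is the class of the loop $\kappa(g^2)*\lambda(g)^2$ in $\mathrm{Map}_*(J,L)$. Define
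\[
\xi(g,\ell)=H(\ell)*\lambda(g)*\overline{\mu(g,\ell)}.
\]
When $g=1$ the last two paths are constant, so $\xi\circ\partial\simeq\Omega H$.

Regard $\xi$ as a loop in $\mathrm{Map}_*(Y,L)$. Then $2\xi$ is represented by its pointwise square
\[
H(\ell)^2*\lambda(g)^2*\overline{\mu(g^2,\ell)}.
\]
The two-parameter families $\kappa_s(\ell(t))$ and $\mu(\ell(s),\ell(t))$ are both constant along the edge $t=0$. They give homotopies relative to endpoints
\[
H(\ell)^2\simeq\mu(\ell,\ell)*\kappa(g^2),\qquad\mu(\ell,\ell)\simeq\mu(g^2,\ell).
\]
Hence $2\xi$ is represented by $\mu(g^2,\ell)*\big(\kappa(g^2)*\lambda(g)^2\big)*\overline{\mu(g^2,\ell)}$, and the class of this loop is $\gamma\circ\pi$.
\end{proof}

It remains to show that $\gamma_2=\gamma_4=0$. Let $c_k\in H^{8k}(Y)$ be the pullback of the generator of $H^{8k}(J)$, so that $c_ic_j=\binom{i+j}{i}c_{i+j}$. Through degree $32$, the group $\widetilde H^*(\Omega^2S^9)$ has rank one in degrees $7,14,15,21,22,28,29,30,31$ and is zero otherwise. Let $u$, $v$ and $a$ be the generators of $H^7(Y)$, $H^{14}(Y)$ and $H^{28}(Y)$, and put $v'=Sq^1v$. By \eqref{Steenrod} and the primitivity of the $x_k$, the classes
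\[
u,\ v,\ v',\ uv,\ uv',\ a,\ vv',\ Sq^2a,\ Sq^1Sq^2a
\]
restrict on the fibre to the duals of $x_0,\ x_0^2,\ x_1,\ x_0^3,\ x_0x_1,\ x_0^4,\ x_0^2x_1,\ x_1^2,\ x_2$. The Leray--Hirsch theorem gives the following bases.
\begin{equation}\label{basis}
\begin{array}{c|l}
d&\text{basis of }H^d(Y)\\ \hline
15&v',\ c_1u\\
16&c_2\\
29&vv',\ c_1uv\\
30&Sq^2a,\ c_1uv',\ c_2v\\
31&Sq^1Sq^2a,\ c_2v',\ c_3u\\
32&c_4
\end{array}
\end{equation}
We have $Sq^1u=c_1$ because $\pi_7(Y)=\Z/2\Z$. Also $c_1^2=c_1c_3=0$. It follows that
\begin{equation}\label{Bockstein}
Sq^1H^{15}(Y)=0\qquad\text{and}\qquad Sq^1H^{31}(Y)=0.
\end{equation}
We will also use the standard fact that $W_n$ has $(8n-7)$-skeleton $P^{4n-2}(2)$ for $n\ge2$.

\begin{lemma}\label{Sq2}
$Sq^2v=0$.
\end{lemma}

\begin{proof}
Write $\Omega z\in H^{d-1}(\Omega Y)$ for the cohomology suspension of $z\in H^d(Y)$. The class $\Omega c_2$ is the pullback of the generator of $H^{15}(\Omega^2S^{17})$ along $\Omega H\circ\Omega\pi$, so it is nonzero. It is therefore enough to show that $Sq^2\Omega v=0$.

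By the Leray--Hirsch theorem, $H^{13}(\Omega Y)$ has rank two and contains the nonzero product $u_6u_7$ of the generators in degrees $6$ and $7$. Moreover $H^8(\Omega Y)=H^9(\Omega Y)=0$, so $Sq^2(u_6u_7)=0$. Let $z$ be the pullback of the generator of $H^{13}(W_4)$ along $p_2:\Omega Y\to W_4$. Then $Sq^2z=0$, since $H^{15}(W_4)=0$.

Consider the composite $S^{13}\to\Omega^3S^9\xrightarrow{\partial}\Omega Y$, where the first map is adjoint to $\sigma_9$. The class $u_6u_7$ vanishes on it. The class $\Omega v$ does not, because $\sigma_9$ has Hurewicz image $x_0^2$ in $H_{14}(\Omega^2S^9)$. Neither does $z$: as $\sigma_9$ is not a double suspension, Lemma \ref{fibration} shows that it maps to the generator of $\pi_{13}(W_4)=\Z/2\Z$. So $\Omega v-z$ is a multiple of $u_6u_7$, and $Sq^2\Omega v=0$.
\end{proof}

Replace $Y$ by a minimal $2$-local CW complex, with one cell for each element of a basis of $H^*(Y)$, and let $Y_d$ be its $d$-skeleton. For $k=2,4$ there is a single cell of dimension $8k$. Let $\alpha_k:S^{8k-1}\to Y_{8k-1}$ be its attaching map.

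\begin{lemma}\label{obstruction}
Let $k=2$ or $4$, and suppose that $\gamma_i=0$ for $i<k$. Then there is a map $\xi':Y_{8k-1}\to X$ with $\xi'\circ\alpha_k\simeq\partial\circ\gamma_k$, where $\gamma_k$ is viewed in $\pi_{8k-1}(\Omega^3S^{17})$.
\end{lemma}

\begin{proof}
The restriction of $\gamma$ to $J_k(S^8)$ is the pinch map to $S^{8k}$ followed by $\gamma_k$. The map $\pi$ has odd degree on the $8k$-cell, and $2\gamma_k=0$. So, writing $q$ for the pinch map of $Y_{8k}$, the right square in
\[
\xymatrix{
S^{8k-1}\ar[r]^-{\alpha_k}\ar[d]^{\gamma_k}&Y_{8k-1}\ar[r]\ar[d]^{\xi'}&Y_{8k}\ar[r]^-q\ar[d]^\xi&S^{8k}\ar[d]^{\gamma_k}\\
\Omega^3S^{17}\ar[r]^-\partial&X\ar[r]^-\pi&\Omega^2S^{17}\ar[r]^-2&\Omega^2S^{17}
}
\]
commutes up to homotopy. The top row is a cofibration sequence and the bottom row is a fibration sequence. A choice of homotopy therefore gives a map $\xi'$ for which the other two squares commute, the left one up to a sign which is immaterial here.
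\end{proof}

\begin{lemma}\label{gamma2}
$\gamma_2=0$.
\end{lemma}

\begin{proof}
Suppose that $\gamma_2=\eta$, and let $i:S^{14}\to X$ be the bottom cell. By Lemma \ref{obstruction} there is a map $Y_{16}\to X\cup_{i\eta}e^{16}$ of degree one on the $16$-cell. In the target, $H^{16}$ has rank one and $Sq^2:H^{14}\to H^{16}$ is nonzero. Hence $Sq^2v\ne0$, contradicting Lemma \ref{Sq2}.
\end{proof}

\begin{lemma}\label{W8}
For every map $f:Y_{31}\to W_8$, the composite $f\circ\alpha_4$ is nullhomotopic.
\end{lemma}

\begin{proof}
In this range of dimensions we may replace $W_8$ by $P^{30}(2)$ and work stably. Call $z\in H^d(Y)$ an \emph{$S$-class} if it is the pullback of the bottom class along a stable map $Y\to S^d$. Call it a \emph{$P$-class} if the same holds for a stable map $Y\to P^{d+1}(2)$. The $P$-classes in each degree form a subgroup, and the product of an $S$-class with a $P$-class is a $P$-class.

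We first show that
\begin{equation}\label{classes}
vv',\quad c_1uv,\quad c_1uv',\quad c_2v\qquad\text{are $P$-classes.}
\end{equation}
The $c_k$ are $S$-classes by the James splitting. The stable map $Y\to S^8$ adjoint to $\pi$ is killed by $2$, so it lifts to $P^8(2)$, and $u$ is a $P$-class. By Proposition \ref{xi} and Lemma \ref{gamma2}, all components of $\gamma$ are stably trivial. So the stable map $Y\to S^{15}$ adjoint to $\xi$ is killed by $2$ and lifts to $P^{15}(2)$. This map is nonzero on $H^{15}$, since $\xi$ extends $\Omega H$. By naturality of $Sq^1$, it follows that $v$ is a $P$-class and $v'$ is an $S$-class. This accounts for $vv'$, $c_1uv'$ and $c_2v$.

By Lemma \ref{words}, $H\circ\pi$ has order dividing $4$ in $[Y,L]$. Its stable adjoint $Y\to S^{16}$ therefore lifts to $P^{16}(4)$. The bottom class pulls back to a class $z\in H^{15}(Y)$ whose second Bockstein is $c_2$, and this is nonzero modulo the image of $Sq^1$ by \eqref{Bockstein}. Since $v'$ is the reduction of an integral class, $z$ must be $c_1u$ or $c_1u+v'$. The identity of a mod-$2$ Moore spectrum has order $4$, so $P^{16}(4)\wedge P^{15}(2)$ splits stably as $P^{30}(2)\vee P^{31}(2)$. Hence $zv$ is a $P$-class, and so is $c_1uv$. This proves \eqref{classes}.

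Let $M$ be the suspension spectrum of $P^{30}(2)$. Its homotopy groups in degrees $29$, $30$, $31$ are $\Z/2\Z$, $\Z/2\Z$, $\Z/4\Z$, and its first $k$-invariant is $Sq^2$. Let $M'$ and $M''$ be its $29$-connected and $30$-connected covers. By \eqref{basis} and \eqref{classes}, every class in $H^{29}(Y)$ is the pullback of the bottom class along a stable map $Y\to M$.

Likewise, every class in $H^{30}(Y)$ is the pullback of the bottom class along a stable map $Y\to M'$. For $P$-classes this holds because the bottom cell of $M'$ extends over $P^{31}(2)$. For $Sq^2a$ we use the composite $Y\xrightarrow{a}\Sigma^{28}H\Z/2\to M'$, where the second map is the fibre of $M'\to M$.

Maps defined on all of $Y$ vanish on $\alpha_4$. Subtracting one such map from $f$, we may assume that $f$ lifts to $M'$. Subtracting a second, we may assume that it lifts to $M''$. Then $f$ is trivial on $Y_{30}$, so it factors through the wedge of $31$-spheres $Y_{31}/Y_{30}$. By minimality and \eqref{Bockstein}, the image of $\alpha_4$ in $\pi_{31}(Y_{31}/Y_{30})$ is divisible by $4$. Since $4\pi_{31}(M)=0$, the lemma follows.
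\end{proof}

\begin{proof}[Proof of Theorem \ref{Hopf}]
By Lemma \ref{gamma2} we may apply Lemma \ref{obstruction} with $k=4$. Lemma \ref{W8} then gives
\[
p_4\circ\partial\circ\gamma_4\simeq p_4\circ\xi'\circ\alpha_4\simeq *.
\]
By Lemma \ref{fibration}, this says that $\gamma_4\in\pi_{34}(S^{17})$ is a double suspension.

We check that $w_{17}\eta$ is not a double suspension. The sphere $S^{17}$ has exactly one independent vector field, so $w_{17}$ desuspends exactly once. Thus $w_{17}=E\beta$ for some $\beta\in\pi_{32}(S^{16})$ with $H(\beta)=\eta$. Then $w_{17}\eta=E(\beta\eta)$ and $H(\beta\eta)=\eta^2\ne0$. The kernel of $E$ on $\pi_{33}(S^{16})$ is generated by $w_{16}\eta^2$, whose Hopf invariant is $2\eta^2=0$. So every desuspension of $w_{17}\eta$ has nonzero Hopf invariant, as required.

Hence $\gamma_4=0$, and all components of $\gamma$ vanish. By Proposition \ref{xi}, $2\xi$ is nullhomotopic. We may take $\overline S$ to be any lift of $\xi$ to $\Omega^2S^{17}\{2\}$.
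\end{proof}

This completes the proof of Theorem \ref{main}.

\section{A loop space structure on $BW_2$}

At odd primes, Gray and Theriault \cite{GT} obtain Anick's space as the fibre of an extension of $\nu$ over $\Omega S^{2n+1}\{p^r\}$. The retraction $\rho$ of Theorem \ref{splitting} lets us follow their construction. Set
\[
\overline\nu=\rho\circ\overline S:\Omega S^9\{2\}\longrightarrow BW_4,
\]
and let $T$ be the homotopy fibre of $\overline\nu$.

\begin{lemma}\label{fibre}
There is a homotopy fibration $S^7\xrightarrow{E^2}\Omega^2S^9\xrightarrow{\overline\nu\circ\partial}BW_4$.
\end{lemma}

\begin{proof}
By Lemma \ref{primitives}(b), $(\overline\nu\circ\partial)_*$ agrees with $\nu_*$ on primitives. Its restriction to the subcoalgebra $C$ of Section 2 is therefore injective, and hence bijective by a dimension count. Dually, $\overline\nu\circ\partial$ induces an isomorphism $H^*(BW_4)\cong H^*(\Omega^2S^9)/(u)$. Since $u^2=0$, the classes $1$ and $u$ generate $H^*(\Omega^2S^9)$ as a module over $H^*(BW_4)$, and by counting dimensions they form a basis. The Eilenberg--Moore spectral sequence now shows that the fibre has the cohomology of $S^7$. The map $E^2$ lifts to the fibre for connectivity reasons, and the lift is a homotopy equivalence.
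\end{proof}

\begin{proof}[Proof of Theorem \ref{Anick}]
The fibre of $T\to Y\xrightarrow{\pi}\Omega S^9$ is the fibre of $\overline\nu\circ\partial$. By Lemma \ref{fibre} there is a map of homotopy fibration sequences
\[
\xymatrix{
\Omega^2S^9\ar[r]^-\varphi\ar@{=}[d]&S^7\ar[r]\ar[d]^{E^2}&T\ar[r]\ar[d]&\Omega S^9\ar@{=}[d]\\
\Omega^2S^9\ar[r]^-2&\Omega^2S^9\ar[r]^-\partial&Y\ar[r]^-\pi&\Omega S^9,
}
\]
which gives the required fibration.

Let $g=\hat h\circ\tau_4:BW_4\to Y$. By \eqref{fixed}, the self-map $\overline\nu\circ g=\rho\circ e\circ\tau_4$ of $BW_4$ fixes each $b_i$, so it is a homotopy equivalence by Lemma \ref{injective}. Thus $(\Omega g)_*$ is injective on homotopy groups, and $\pi_*(\Omega T)$ maps isomorphically onto a complement of its image in $\pi_*(\Omega Y)$.

On the other hand, $\Omega\hat h$ is nonzero on $H_{13}$, since its restriction to the bottom cell is the map $S^{13}\to\Omega Y$ considered in Lemma \ref{Sq2}. For any map $f:\Omega X\to\Omega Y$ which is nonzero on $H_{13}$, the product of $\tau_2$ and $f\circ\Omega\tau_4$ is a homotopy equivalence $BW_2\times W_4\to\Omega Y$. This is the decomposition of Cohen and Selick \cite{CS}, in the form given in the proof of \cite[Theorem 2.5]{Am}. Taking $f=\Omega\hat h$ shows that $\pi_*(BW_2)$ also maps isomorphically onto a complement of the image of $(\Omega g)_*$.

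Let $F$ be the homotopy fibre of $g$. The connecting map $\Omega Y\to F$ identifies $\pi_*(F)$ with the cokernel of $(\Omega g)_*$. So the composites $\Omega T\to\Omega Y\to F$ and $BW_2\to\Omega Y\to F$ are both homotopy equivalences, and $BW_2\simeq\Omega T$.
\end{proof}

\end{document}
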